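\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\SxS{(S^n\times S^n)}
\def\cs{\mathbin{\sharp}}
\def\dbar{\bar\partial}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Origami forms on stably almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Origami forms, introduced by Cannas da Silva--Guillemin--Pires \cite{CGP}, are the folded symplectic forms which unfold into closed symplectic manifolds. Masuda--Park \cite{MP} studied which manifolds carry them in the toric setting. We drop the torus action and show that a closed orientable manifold of dimension $2n\ge4$ admits an origami form after connected sum with copies of $S^n\times S^n$ if and only if it is stably almost complex, that is, if and only if it admits a folded symplectic form. In particular, every closed orientable $4$-manifold is stably an origami manifold. We also construct, in every even dimension at least four, a non-orientable folded symplectic manifold which is not a connected summand of any origami manifold.
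\end{abstract}

\maketitle

\section*{Introduction}

Let $\omega$ be a closed $2$-form on a closed manifold $M$ of dimension $2n$. One calls $\omega$ \emph{folded symplectic} when $\omega^n$ is transverse to the zero section and $\omega$ pulls back to a form of rank $2n-2$ on the hypersurface $Z=\{\omega^n=0\}$, the \emph{fold}. Such forms are flexible. By a theorem of Cannas da Silva \cite{Ca}, an orientable $M$ carries one exactly when it is stably almost complex.

The form $\omega$ is an \emph{origami form} if, in addition, the kernel of its pull-back to $Z$ is tangent to the orbits of a free circle action. This condition changes the nature of the existence problem. Cutting $M$ along $Z$ and collapsing the orbits produces closed symplectic manifolds, from which $M$ can be rebuilt (\cite{CGW}, \cite{CGP}). To put an origami form on $M$, one must therefore find closed symplectic manifolds which contain the topology of $M$ and have matching symplectic hypersurfaces.

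The existence problem has been studied mostly for toric origami manifolds, which are classified by collections of Delzant polytopes \cite{CGP}. Using multi-fans, Masuda and Park \cite{MP} prove that all simply connected closed $4$-manifolds with an effective $T^2$-action are toric origami. They also observe that Cannas da Silva's theorem has no toric origami analogue, and that toric origami manifolds are not closed under products. Ayzenberg, Masuda, Park and Zeng \cite{AMPZ} find quasitoric manifolds of every even dimension at least six which are not equivariantly toric origami. These obstructions all come from the action. They leave open how large the class of origami manifolds itself is.

In this paper, we answer this question for orientable manifolds up to stable diffeomorphism. We prove that, for $n\ge2$, the manifold $M\cs g\SxS$ admits an origami form for large $g$ if and only if $M$ is stably almost complex (Theorem~\ref{theo:main}). There is no condition on the fundamental group or on the cohomology ring, and in dimension $4$ there is no condition at all. When $n\ge3$, the fold can be taken connected and the cohomology class of the form can be prescribed (Theorem~\ref{theo:fold}). Orientability is essential: in every even dimension at least four there is a non-orientable folded symplectic manifold which no connected sum turns into an origami manifold (Theorem~\ref{theo:nonor}). Our proof gives no bound on $g$, and it does not decide whether $g=0$ suffices when $n\ge3$.

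The proof starts from a decomposition $M=W_+\cup W_-$ into Weinstein domains, due to Baykur \cite{Ba} in dimension $4$ and to Breen \cite{Br} in general. We embed $W_-$ in a closed symplectic manifold of controlled topology and exchange it for $W_+$. The closed manifold is a Donaldson hypersurface \cite{Do} in a symplectic manifold of dimension $2n+2$ obtained from the h-principle of Eliashberg and Murphy \cite{EM}. That manifold has an overtwisted concave boundary, and the main analytic step is to make the hypersurface miss the boundary while containing $W_-$.

Several of these ideas have precedents. Fine and Panov \cite{FP} use Donaldson submanifolds of an auxiliary manifold to dominate a given manifold by a symplectic one. Hypersurfaces of closed symplectic manifolds which avoid an isotropic submanifold or a Weinstein domain are constructed in \cite{AGM} and \cite{MT}. The use of transversality along the complex tangencies of a real hypersurface is due to Mohsen \cite{Mo}. Contact manifolds with several fillings of prescribed topology are constructed by Lazarev \cite{La}, and Kreck's surgery theory \cite{Kr} is applied to fillings by Bowden, Crowley and Stipsicz \cite{BCS}.

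The plan of the paper is the following. Section~\ref{sec:1} collects basic constructions of origami forms and the results we quote. In Section~\ref{sec:2}, we construct Donaldson hypersurfaces in manifolds with concave boundary. In Section~\ref{sec:3}, we use them to find Liouville fillings of links of homogeneous singularities with prescribed stable diffeomorphism type. The existence theorems are proved in Section~\ref{sec:4}, and Section~\ref{sec:5} treats the non-orientable case.

\section{Origami manifolds and Liouville domains}\label{sec:1}

Throughout the paper $n\ge2$, the manifold $M$ is smooth, closed and connected, and contact structures are co\"oriented. We write $g\SxS$ for the connected sum of $g$ copies of $S^n\times S^n$. A map is \emph{$n$-connected} if it is bijective on $\pi_j$ for $j<n$ and surjective on $\pi_n$. We will use the standard fact that, for a CW pair $(A',A)$,
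\begin{equation}\label{eq:push}
\text{if $A\to A''$ is $n$-connected, then so is $A'\to A'\cup_AA''$.}
\end{equation}

A \emph{Liouville cobordism} is a compact manifold with a $1$-form $\lambda$ such that $d\lambda$ is symplectic and the vector field dual to $\lambda$ is transverse to the boundary. The field points inward along the \emph{concave} boundary and outward along the \emph{convex} boundary, and $\lambda$ restricts to a contact form on both. If the concave boundary is empty, we speak of a \emph{Liouville domain}, or a \emph{filling} of its contact boundary. Liouville cobordisms can be glued along contactomorphic convex and concave ends, after multiplying the forms by constants and inserting a part of the symplectization. We refer to \cite{CE} for Weinstein and Stein domains.

\begin{lemma}\label{lemm:glue}
Let $\alpha$ be a contact form on a closed manifold $Z$ whose Reeb flow is a free circle action. If $W$ and $W'$ are fillings of $(Z,\ker\alpha)$, then $W\cup_ZW'$ admits an exact origami form with fold $Z$.
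\end{lemma}

\begin{proof}
After attaching parts of the symplectization, both Liouville forms equal $u\alpha$ on collars $Z\times(c-\epsilon,c]$, where $u$ is the second coordinate. Use $t=\sqrt{c-u}$ on $W$ and $t=-\sqrt{c-u}$ on $W'$ as a coordinate across $Z$. The two forms combine to the smooth form $\lambda=(c-t^2)\alpha$, and
\[
(d\lambda)^n=-2nt(c-t^2)^{n-1}\,dt\wedge\alpha\wedge(d\alpha)^{n-1}
\]
vanishes transversally along $Z$. The pull-back of $d\lambda$ to $Z$ is $c\,d\alpha$, whose kernel is spanned by the Reeb field.
\end{proof}

\begin{example}\label{exam:link}
Let $p(x_1,\dots,x_{n+1})$ be a \emph{non-singular form} of degree $k$, that is, a homogeneous polynomial with no critical point outside the origin. Its link $Z_k=p^{-1}(0)\cap S^{2n+1}$ is a contact submanifold of the standard sphere, and its Reeb flow is the Hopf action. The Milnor fibre $F_k=\{p=t,\ |x|\le1\}$, with $t\ne0$ small, is a filling of $Z_k$. It is parallelizable and homotopy equivalent to a bouquet of $(k-1)^{n+1}$ spheres $S^n$ (\cite{Mi}). The non-singular forms of degree $k$ form a connected set, so the manifold $F_k$ together with its contact boundary does not depend on $p$.
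\end{example}

\begin{lemma}\label{lemm:sum}
Let $M$ be orientable and of dimension $2n$.
\begin{enumerate}
\item If $M$ admits an origami form, then so does $M\cs\SxS$.
\item If $M\cs g\SxS$ admits an origami form, then $M$ is stably almost complex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The manifold $S^n\times S^n$ is the double of the cotangent disc bundle of the round sphere, so it admits an origami form by Lemma~\ref{lemm:glue}. Remove Darboux balls of equal size from the symplectic parts of $M$ and $S^n\times S^n$. Near the resulting boundary spheres both forms equal $d(u\alpha)$ with $u\ge c$, and we glue as in Lemma~\ref{lemm:glue} with $t=\pm\sqrt{u-c}$. Orientations do not matter because $S^n\times S^n$ has an orientation reversing diffeomorphism.

(2) By \cite{CGW}, $M\cs g\SxS$ is stably almost complex. Fix a stable framing of $g\SxS$ and let $K$ be the complement of an open disc in it. The stable complex structure on $K$ is given by a map $K\to SO/U$. The inclusion $\partial K\to K$ is a sum of Whitehead products and $SO/U$ is an H-space, so this map is null-homotopic on $\partial K$. Hence the structure on the punctured $M$ extends over the disc.
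\end{proof}

We shall use the following three theorems. The first rests on the work of Honda and Huang \cite{HH}.

\begin{theorem}[\cite{Br}; \cite{Ba} for $n=2$]\label{theo:breen}
A closed stably almost complex manifold of dimension $2n$ is a union $W_+\cup_YW_-$ of two Weinstein domains glued by a contactomorphism of their boundaries.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{EM}}]\label{theo:em}
Let $E$ be a compact connected cobordism of dimension at least $6$ between nonempty contact manifolds. Suppose that $E$ has an almost complex structure inducing the almost contact structures of its ends, and that some component of the negative end is overtwisted. Then $E$ is a Liouville cobordism between these contact manifolds, with the negative end concave.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{Kr}}]\label{theo:kreck}
Let $N_0$ and $N_1$ be compact connected oriented $2n$-manifolds with a common, possibly empty, boundary $Z$, and let $T$ be a compact oriented manifold with $\partial T=N_0\cup_Z\overline{N_1}$. Suppose that there is a map from $T$ to a finite complex which is $n$-connected on both $N_0$ and $N_1$, and that the stable tangent bundle of $T$ is a pull-back by this map. Then there are $r,s\ge0$ and a diffeomorphism
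\[
N_0\cs s\SxS\cong N_1\cs r\SxS
\]
which is the identity on $Z$.
\end{theorem}

In the language of \cite{Kr}, the assumption gives $N_0$ and $N_1$ normal $(n-1)$-smoothings which are bordant relative to $Z$.

\section{Donaldson hypersurfaces and concave boundaries}\label{sec:2}

Let $(X,\omega)$ be a symplectic manifold with a compatible almost complex structure $J$, and let $L$ be a Hermitian line bundle with a connection of curvature $-i\omega$. Norms refer to the metric $\omega(\cdot,J\cdot)$. For a section $s$ of $L^k$, we write $\partial s$ and $\dbar s$ for the complex linear and antilinear parts of $\nabla s$.

\begin{definition}
A section $s$ of $L^k$ is \emph{$K$-bounded} if $|\nabla^js|\le Kk^{j/2}$ for $j\le2$ and $|\nabla^j\dbar s|\le Kk^{j/2}$ for $j\le1$. It is \emph{$\eta$-transverse along} a submanifold $A$ if, at each point of $A$ where $|s|<\eta$, the restriction of $\nabla s$ to $TA$ has a right inverse of norm at most $(\eta\sqrt k)^{-1}$.
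\end{definition}

The following is Mohsen's relative version of the theorem of Donaldson \cite{Do} and Auroux \cite{Au}. The manifold $X$ need not be compact.

\begin{theorem}[{\cite[\S1]{Mo}}]\label{theo:mohsen}
Let $A\subset X$ be a compact submanifold and let $K,\varepsilon>0$. There is $\eta>0$ such that, for all large $k$ and every $K$-bounded section $s$ of $L^k$, some $\varepsilon$-bounded section $t$ makes $s+t$ $\eta$-transverse along $A$.
\end{theorem}

We also use this when $A$ is a compact domain with boundary. That case follows from the case without boundary. Indeed, a neighborhood of $A\times\{0\}$ in $X\times\{0\}$ is an open subset of a closed submanifold of $X\times\C$. We apply the theorem to this submanifold and to $s\,e^{-k|z|^2/4}$, and restrict the result to $X\times\{0\}$.

From now on $X$ is compact, connected and of dimension $2n+2$, and it contains disjoint compact domains $N$ and $U$ with the following properties.
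\begin{enumerate}
\item[(X1)] With its $\omega$, $J$ and $L$, the domain $N$ is a tubular neighborhood of the hyperplane $H=\{x_0=0\}$ in $\C P^{n+1}$, with the Fubini--Study structure and the hyperplane bundle.
\item[(X2)] $U$ is a neighborhood of $\partial X$. There are $\delta>0$ and a function $\phi\colon U\to(-\infty,\delta]$ with no critical value in $[-\delta,\delta]$, such that $\phi^{-1}(\delta)$ is the frontier of $U$ in $X$. Along $\partial X$, we have $\phi\le-\delta$ and the inward normal derivative of $\phi$ is positive. The bundle $L|_U$ is trivial with connection $d-i\lambda$, where $\lambda=-d\phi\circ J$.
\item[(X3)] There is a $J$-holomorphic function $f\colon U\to\C$, equal to $1$ near $\partial X$, such that $0$ is a regular value of $f$ and $f^{-1}(0)$ is transverse to $\phi^{-1}(0)$.
\end{enumerate}

\begin{theorem}\label{theo:hyp}
For all large $k$, there is a section $\sigma$ of $L^k$, transverse to zero, whose zero set $D$ is a closed symplectic submanifold of $\Int X$, and such that the following hold.
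\begin{enumerate}
\item Near $H$, the section $\sigma$ is a non-singular form $p(x_1,\dots,x_{n+1})$ of degree $k$.
\item On $\{\phi\le-\delta/2\}$, the function $e^{k\phi}\sigma$ converges to $f$ in $C^2$ as $k\to\infty$.
\item The inclusion $D\setminus H\to X\setminus H$ is $n$-connected.
\end{enumerate}
\end{theorem}

We first construct the section. Below, $c$ and $C$ denote positive constants independent of $k$.

On a K\"ahler manifold, Donaldson's construction can be carried out with holomorphic sections (\cite[Proposition 34]{Do}). So there are $\eta_0>0$ and, for large $k$, forms $p(x_1,\dots,x_{n+1})$ of degree $k$ which have norm at most $1$ on $H$ and are $\eta_0$-transverse along $H$. As a section over $\C P^{n+1}$, $p$ still has norm at most $1$. By the Cauchy estimates it is $K$-bounded with $K$ independent of $k$. Hence there is $a>0$ such that $p$ is $\eta_0/2$-transverse on the $ak^{-1/2}$-neighborhood of $H$. We fix $\varepsilon>0$ with
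\begin{equation}\label{eq:eps}
(1+2/a)\,\varepsilon<\eta_0/10.
\end{equation}

Multiply $p$ by a fixed cut-off function which is supported in $N$ and equals $1$ near $H$. Attach an open collar to $X$ and apply Theorem~\ref{theo:mohsen} successively to
\[
A_0=X\setminus\{\phi<0\},\qquad A_1=\{\phi=0\},\qquad A_2=\{\phi=0,\ f=0\},
\]
taking each perturbation small enough to preserve the transversality already obtained. This gives a $C$-bounded section $s$ which is $\eta$-transverse along $A_0$, $A_1$, $A_2$ and $H$, with $\eta$ independent of $k$, and such that $s-p$ is $\varepsilon$-bounded near $H$.

Let $\chi$ be a fixed function which equals $1$ on $\{\phi\le\delta/2\}$ and is supported in $\{\phi<\delta\}$. We set
\[
\sigma=s+h,\qquad h=\chi fe^{-k\phi}.
\]
Since $d\phi+i\lambda=2\partial\phi$ by (X2), we have
\begin{equation}\label{eq:h}
\nabla h=e^{-k\phi}(df-2kf\,\partial\phi)\qquad\text{on }\{\phi\le\delta/2\}.
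\end{equation}
This is complex linear. On $\{\phi\ge\delta/2\}$, the section $h$ and its derivatives are exponentially small. Therefore
\begin{equation}\label{eq:dbar}
|\dbar\sigma|\le C,\qquad|\nabla\dbar\sigma|\le C\sqrt k\qquad\text{on }X.
\end{equation}
Although $h$ is exponentially large where $\phi<0$ and $f\neq0$, it does not destroy transversality.

\begin{lemma}\label{lemm:trans}
There is $\eta'>0$ such that $|\sigma|+k^{-1/2}|\nabla\sigma|\ge\eta'$ on $X$ for all large $k$.
\end{lemma}

\begin{proof}
Suppose not. Then, along a sequence $k\to\infty$, there are points $x_k$ at which $\sigma\to0$ and $k^{-1/2}\nabla\sigma\to0$. Since $s$ is $C$-bounded,
\begin{equation}\label{eq:hb}
|h|\le C,\qquad|\nabla h|\le C\sqrt k\qquad\text{at }x_k.
\end{equation}
All quantities below are evaluated at $x_k$. After passing to a subsequence, we are in one of four cases.

\emph{The case where $x_k\notin U$ or $\phi\ge k^{-3/4}$.} Here $h\to0$ and $\nabla h\to0$. This contradicts the transversality of $s$ along $A_0$.

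\emph{The case where $\phi\le-k^{-3/4}$.} Here $e^{-k\phi}\ge\exp(k^{1/4})$, so $kf\to0$ by \eqref{eq:hb}. Then $|df|\ge c$ by (X3), and \eqref{eq:h} gives $|\nabla h|\ge c\exp(k^{1/4})$. This contradicts \eqref{eq:hb}.

\emph{The case where $|\phi|\le k^{-3/4}$ and $|f|\ge k^{-3/4}$.} The second term in \eqref{eq:h} dominates the first, so $|\nabla h|\ge ck|h|$. Thus $|h|\le Ck^{-1/2}$ and $e^{-k\phi}=|h|/|f|\le Ck^{1/4}$. By \eqref{eq:h}, the restriction of $\nabla h$ to $\xi=\ker\partial\phi$ has norm at most $Ck^{1/4}$. We put $A=A_1$.

\emph{The case where $|\phi|\le k^{-3/4}$ and $|f|\le k^{-3/4}$.} By (X3), the complex linear forms $df$ and $\partial\phi$ are independent along $A_2$, hence uniformly independent near it. So again $|\nabla h|\ge ck|h|$ and $|h|\le Ck^{-1/2}$. Moreover $\nabla h$ vanishes on $\xi=\ker\partial\phi\cap\ker df$. We put $A=A_2$.

In each of the last two cases we have found that
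\begin{equation}\label{eq:small}
s\to0\qquad\text{and}\qquad k^{-1/2}\nabla s|_\xi\to0
\end{equation}
at $x_k$, and $x_k$ lies within distance $Ck^{-3/4}$ of a point $y_k\in A$. Since $s$ is $C$-bounded, $s$ and $k^{-1/2}\nabla s$ change by at most $Ck^{-1/4}$ between $x_k$ and $y_k$. So \eqref{eq:small} holds at $y_k$ as well. At $y_k$, the space $\xi$ is a real hyperplane in $TA$. Thus $k^{-1/2}\nabla s|_{TA}$ is arbitrarily close to a map of real rank at most one. This contradicts the transversality of $s$ along $A$.
\end{proof}

By Lemma~\ref{lemm:trans} and \eqref{eq:dbar}, we have $|\dbar\sigma|<|\partial\sigma|$ on $D=\sigma^{-1}(0)$ for large $k$. So $\sigma$ is transverse to zero and $D$ is symplectic (\cite{Do}). On $\{\phi\le-\delta/2\}$ we have $e^{k\phi}\sigma=f+e^{k\phi}s$, and the derivatives of the function $s$ up to order two grow polynomially in $k$. This proves property (2). It follows that $D$ misses $\partial X$ and that the outward normal derivative of $\log|\sigma|$ along $\partial X$ is positive.

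The next lemma is Donaldson's Lefschetz argument, adapted to the complement of $H$.

\begin{lemma}\label{lemm:lef}
For large $k$, the inclusion $D\setminus H\to X\setminus H$ is $n$-connected.
\end{lemma}

\begin{proof}
Put $\psi=\log|\sigma|$ on $X\setminus D$ and write $\nabla\sigma/\sigma=d\psi+i\gamma$. Then $d\gamma=-k\omega$ and $2\operatorname{Im}(\dbar\sigma/\sigma)=\gamma+d\psi\circ J$. Hence
\begin{equation}\label{eq:levi}
d(d\psi\circ J)=k\omega+2\operatorname{Im}d(\dbar\sigma/\sigma).
\end{equation}
At a critical point of $\psi$, the map $\nabla\sigma$ has real rank at most one, so $|\partial\sigma|=|\dbar\sigma|\le C$. Lemma~\ref{lemm:trans} then gives $|\sigma|\ge\eta'/2$, and by \eqref{eq:dbar} the last term of \eqref{eq:levi} has norm at most $C\sqrt k$. Therefore, for large $k$ and $v\ne0$,
\[
\Hess\psi(v,v)+\Hess\psi(Jv,Jv)=-d(d\psi\circ J)(v,Jv)<0.
\]
A subspace on which the Hessian is non-negative thus contains no complex line. So the Hessian has at least $n+1$ negative eigenvalues. Since $\sigma=s$ is $\eta$-transverse along $H$, the same argument gives at least $n$ negative eigenvalues at each critical point of $\psi|_H$. After a $C^2$-small compactly supported perturbation, $\psi$ and $\psi|_H$ are Morse functions with these index bounds, and no critical point of $\psi$ lies on $H$.

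Near a critical point of $\psi|_H$ there are coordinates $(x,y_1,y_2)$ in which $H=\{y_1=y_2=0\}$ and $\psi=\mathrm{const}+q(x)+y_1$, with $q$ a non-degenerate quadratic form. There we take the vector field
\[
\operatorname{grad}q+(y_1^2+y_2^2)\,\partial/\partial y_1 .
\]
By a partition of unity, these fields extend to a field $v$ which is tangent to $H$, points outward along $\partial X$, equals the gradient near the critical points of $\psi$, and satisfies $d\psi(v)>0$ except at the critical points of $\psi$ and $\psi|_H$.

Consider the points whose trajectory under $-v$ converges to a zero of $v$. For a critical point of $\psi$, they form a cell of dimension at most $n+1$. For a critical point of $\psi|_H$, they are locally given by $y_2=0$, $y_1\ge0$ and $x$ in the positive eigenspace of $q$, so the dimension is again at most $n+1$. A generic map from a disc of dimension at most $n$ into $X\setminus H$ misses all these points. The flow of $-v$ preserves $X\setminus H$, so it pushes such a disc into $\{|\sigma|\le\epsilon\}\setminus H$ for any given $\epsilon>0$. For small $\epsilon$ this set deformation retracts onto $D\setminus H$, because $\sigma$ and $\sigma|_H$ are transverse to zero. The lemma follows.
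\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:hyp}]
It remains to arrange (1). Let $\beta\colon X\to[0,1]$ equal $1$ near $H$, have support in the $ak^{-1/2}$-neighborhood of $H$, and satisfy $|d\beta|\le2\sqrt k/a$. Put $\sigma_\tau=\sigma-\tau\beta(s-p)$ for $\tau\in[0,1]$. On the support of $\beta$, \eqref{eq:eps} gives
\[
|\sigma_\tau-p|<\eta_0/10,\qquad|\nabla(\sigma_\tau-p)|<\eta_0\sqrt k/10 .
\]
There $p$ is holomorphic and $\eta_0/2$-transverse, and it is $\eta_0$-transverse along $H$. So the zero sets of the $\sigma_\tau$ form an isotopy of symplectic submanifolds transverse to $H$. It extends to an ambient isotopy preserving $H$. Hence $\sigma_1$ satisfies (1), (2) and (3).
\end{proof}

\section{Fillings of links of homogeneous singularities}\label{sec:3}

This section is devoted to the following theorem, in which $Z_k$ and $F_k$ are the link and the Milnor fibre of Example~\ref{exam:link}.

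\begin{theorem}\label{theo:fill}
Let $M$ be stably almost complex and of dimension $2n\ge4$. For all large $k$, there are a filling $G$ of $Z_k$, integers $r,s\ge0$ and a diffeomorphism
\[
G\cs s\SxS\cong M\cs F_k\cs r\SxS
\]
which is the identity on $Z_k$. The connected sums are taken in the interior.
\end{theorem}

Write $M=W_+\cup_YW_-$ as in Theorem~\ref{theo:breen}. Since $n\ge2$, each component of $W_\pm$ has connected boundary, so $W_+$, $W_-$ and $Y$ are connected. We present $W_-$ as a Weinstein handlebody with the handles attached in order of index. The cocores $\Delta_1,\dots,\Delta_m$ of its $n$-handles are disjoint Lagrangian discs with Legendrian boundaries.

Let $W$ be the Weinstein domain obtained from $W_-$ by attaching a handle with core $\Delta_i'$ along each $\partial\Delta_i$. Then $S_i=\Delta_i\cup\Delta_i'$ is a Lagrangian sphere and $W\simeq W_-\vee\bigvee_iS_i$. Sending $\Delta_i'$ onto $\Delta_i$ defines an $n$-connected retraction $W\to W_-$ which is null-homotopic on each $S_i$. The bundle $TW|_{S_i}=TS_i\otimes\C$ is stably trivial, so $TW$ is stably the pull-back of $TW_-$ by this retraction.

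By \cite[Theorem 1.1(a)]{CE}, the Weinstein structure on the completion $\widehat W$ is homotopic, with fixed Morse function $\phi_W$, to one given by a Stein structure $(J,\phi_W)$. By Gray's theorem, this changes the contact structure on the level set $Y$ only by an isotopy. So we may assume that the Liouville form is $-d\phi_W\circ J$. We normalize $\phi_W$ so that $W=\{\phi_W\le-1\}$. On $\widehat W\times\C$ we put
\[
\phi=\phi_W+|z|^2,\qquad E_1=\{\phi\le1\}.
\]
The Stein domain $E_1$ is diffeomorphic to $W\times D^2$ with rounded corners. Let $Q=\partial(E_1\times[0,1])$ be its double, and regard $E_1$ as one half of $Q$. Since $W$ has no handles of index greater than $n$, the inclusion of $Q$ in $E_1\times[0,1]\simeq W$ is $(n+2)$-connected. Composing with $W\to W_-$, we obtain a map $\rho\colon Q\to W_-$ such that
\begin{equation}\label{eq:rho}
\text{$\rho$ is $n$-connected, and $TQ$ is stably isomorphic to $\rho^*TW_-$.}
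\end{equation}
We take $\rho$ to be the projection on $(W_-\times\C)\cap E_1$. Choose disjoint balls $B_+$ and $B_-$ in $Q\setminus E_1$. After a homotopy, $\rho$ is constant on $B_+$. Put $E=Q\setminus\Int(B_+\cup B_-)$.

\begin{lemma}\label{lemm:X}
There is a manifold $X=E\cup_{\partial B_+}N$, with $\partial X=\partial B_-$, which satisfies {\rm(X1)--(X3)}. One component of $U$ is a sublevel set of $\phi$ in $E_1$. On it $f=z$, the function of {\rm(X2)} is a positive multiple of $\phi$, and this function is at most $-\delta$ on $W\times\{0\}$. The bundle $L$ is trivial on $X\setminus H$, with connection $d-i\lambda$ for a global primitive $\lambda$ of $\omega$.
\end{lemma}

\begin{proof}
The construction follows that of the symplectic forms with a conical singularity in \cite{EM}. The manifold $Q$ has a stable complex structure extending the complex structure of $E_1$. Regard $Q\setminus\Int B_+$ as the interior connected sum of $Q$ with the unit ball of $\C^{n+1}$. It then has a stable complex structure which, in addition, is standard near the boundary sphere $\partial B_+=S^{2n+1}$.

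Let $E_0=E\setminus\Int E_1$. It is connected and has the further boundary component $\partial B_-$. So it deformation retracts onto a complex obtained from $\partial E_1\sqcup\partial B_+$ by attaching cells of dimension at most $2n+1$. The map $SO(2n+2)/U(n+1)\to SO/U$ is $(2n+1)$-connected. Hence $E_0$ has an almost complex structure which agrees with the given ones near $\partial E_1$ and $\partial B_+$. By \cite{BEM}, the almost contact structure induced on $\partial B_-$ is homotopic to an overtwisted contact structure. Theorem~\ref{theo:em} now makes $E_0$ a Liouville cobordism with concave boundary $\partial E_1\sqcup\partial B_-$, whose convex boundary is the standard contact sphere. Gluing in $E_1$, we obtain a Liouville form $\lambda$ on $E$.

On $\C P^{n+1}\setminus H=\C^{n+1}$, trivialize the hyperplane bundle by $x_0/|x_0|$. Its connection is $d-iu\alpha$, where $u=|x|^2/(1+|x|^2)$ and $\alpha$ is the pull-back of the standard contact form of the unit sphere. After adding a collar to $E$ and rescaling, $\lambda$ matches $u\alpha$ along $u=1/2$. So we can glue $N=\{u\ge1/2\}\cup H$ to $E$ and extend the hyperplane bundle by the trivial bundle with connection $d-i\lambda$.

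On $E_1$ we rescale $\phi$ by the same constant as $\lambda$ and put $f=z$. A collar of $\partial B_-$ is a part of a symplectization, with $\lambda=t\alpha_-$. There we put $f=1$ and $\phi=t-t_0$, where $t_0$ is an interior value of $t$. We choose a compatible $J$ on the collar which preserves $\ker\alpha_-$ and sends $t\,\partial/\partial t$ to the Reeb field, so that $\lambda=-d\phi\circ J$. For small $\delta$, the two sets $\{\phi\le\delta\}$ together form the required $U$. Finally we extend $J$ from $U\cup N$ to $X$.
\end{proof}

Let $\sigma$ and $D$ be given by Theorem~\ref{theo:hyp}. We shrink $N$, which only adds a collar to $E$, so that $\sigma=p$ on a neighborhood of $N$. Put $F=D\cap E$. Near $\partial B_+$, the manifold $F$ is the cone $\{p=0\}$ and $\lambda=u\alpha$. Hence $(F,\lambda)$ is a filling of $Z_k$. The inclusion $E\to Q$ is $(2n+1)$-connected, so Theorem~\ref{theo:hyp}(3) and \eqref{eq:rho} show that
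\begin{equation}\label{eq:F}
\text{$\rho\colon F\to W_-$ is $n$-connected.}
\end{equation}

By Theorem~\ref{theo:hyp}(2), $F$ contains the graph of a function $W\to\C$ which tends to zero in $C^2$ as $k\to\infty$. We identify this graph with $W$, so that $\rho$ is the identity on $W_-\subset F$. The restriction of $\lambda$ to the graph is $C^1$-close to a multiple of the Liouville form of $W$. For large $k$, therefore, $W_-$ is a Liouville subdomain of $F$, and the contact structure on its boundary is isotopic to that of $Y$. We put
\[
F'=F\setminus\Int W_-,\qquad G=W_+\cup_YF'.
\]
Then $G$ is a filling of $Z_k$. The identity of $W_+$ and the map $\rho\colon F'\to W_-$ define a map $G\to M$.

\begin{lemma}\label{lemm:conn}
The map $G\to M$ is $n$-connected.
\end{lemma}

\begin{proof}
Turning the handles of $W_-$ upside down, we see that $F$ is obtained from $F'\cup\bigcup_i\Delta_i$ by attaching cells of dimension greater than $n$. By \eqref{eq:F}, $\rho$ is $n$-connected on $F'\cup\bigcup_i\Delta_i$. Each $\partial\Delta_i$ bounds the disc $\Delta_i'\subset F'$, so this space is homotopy equivalent to $F'\vee\bigvee_iS_i$. The map $\rho$ is null-homotopic on each $S_i$. Up to homotopy it therefore factors through the $n$-connected retraction onto $F'$. Hence $\rho\colon F'\to W_-$ is $n$-connected, and the lemma follows from \eqref{eq:push}.
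\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:fill}]
On $E$, the section $\sigma$ is a complex valued function. It has positive real part on $\partial B_-$ by Theorem~\ref{theo:hyp}(2), so it extends over $B_-$ without zeros. On $\partial B_+=S^{2n+1}$ it is a positive multiple of $p$. So it extends over $B_+$, transversally to zero, with zero set a copy of $F_k$. We obtain a function $\tilde\sigma\colon Q\to\C$ with regular zero set $F\cup_{Z_k}\overline{F_k}$. The preimage $V$ of a generic closed ray from the origin is a compact hypersurface of $Q$ with trivial normal bundle, and
\[
\partial V=F\cup_{Z_k}\overline{F_k}.
\]

Glue $V$ to $M\times[0,1]$ by identifying $W_-\subset\partial V$ with $W_-\times\{1\}$. The result is an oriented bordism $T$ from $M$ to $G\cup_{Z_k}\overline{F_k}$. The projection $M\times[0,1]\to M$ and the map $\rho\colon V\to W_-\subset M$ define a map $T\to M$.

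On each of the two pieces of $T$, the stable tangent bundle is isomorphic to the pull-back of $TM$; for $V$ this follows from \eqref{eq:rho}. Over $W_-$, the two isomorphisms differ by a stable automorphism of $TM|_{W_-}$. This automorphism extends over $V$ because $\rho\colon V\to W_-$ is a retraction. So the isomorphisms can be made to agree, and the stable tangent bundle of $T$ is the pull-back of $TM$.

Finally, attach an orientable $1$-handle to $T$ which joins $M\times\{0\}$ to the interior of $F_k$. The map to $M$ and the bundle isomorphism extend over the handle, and the boundary becomes $G\cup_{Z_k}\overline{M\cs F_k}$. On $G$ the map is $n$-connected by Lemma~\ref{lemm:conn}. Since $\rho$ is constant on $B_+$, the map on $M\cs F_k$ is homotopic to the collapse of the punctured $F_k$ to a point. The punctured $F_k$ is $(n-1)$-connected, so this map is $n$-connected by \eqref{eq:push}. Theorem~\ref{theo:kreck} completes the proof.
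\end{proof}

\section{Existence of origami forms}\label{sec:4}

We can now prove that, for orientable manifolds, origami forms and folded symplectic forms exist on the same stable diffeomorphism classes.

\begin{theorem}\label{theo:main}
For a closed connected orientable manifold $M$ of dimension $2n\ge4$, the following are equivalent.
\begin{enumerate}
\item $M$ is stably almost complex.
\item $M\cs g\SxS$ admits an origami form for some $g\ge0$.
\item $M\cs g\SxS$ admits an origami form for all sufficiently large $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemm:sum}, (2) and (3) are equivalent and imply (1). Assume (1) and let $G$ be as in Theorem~\ref{theo:fill}. By Lemma~\ref{lemm:glue}, the manifold $O=G\cup_{Z_k}\overline{F_k}$ admits an origami form. Moreover
\[
O\cs s\SxS\cong M\cs P\cs r\SxS,
\]
where $P=\partial(F_k\times[0,1])$ is the double of $F_k$. The manifold $P$ is $(n-1)$-connected and bounds a parallelizable manifold. Theorem~\ref{theo:kreck}, applied to $P$, $S^{2n}$ and the constant map, gives $P\cs s'\SxS\cong r'\SxS$ for some $r'$ and $s'$. Hence
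\[
M\cs(r+r')\SxS\cong O\cs(s+s')\SxS,
\]
which admits an origami form by Lemma~\ref{lemm:sum}.
\end{proof}

\begin{corollary}\label{coro:ex}
Each of the following manifolds, of dimension $2n\ge4$, admits an origami form after connected sum with finitely many copies of $S^n\times S^n$:
\begin{enumerate}
\item any closed orientable $4$-manifold;
\item any closed orientable $6$-manifold whose second Stiefel--Whitney class has an integral lift;
\item any quasitoric manifold, including those of \cite{AMPZ};
\item any product of closed orientable origami manifolds.
\end{enumerate}
\end{corollary}

\begin{proof}
All of them are stably almost complex. For (1) and (2) this is standard obstruction theory, for (3) see \cite{DJ}, and (4) follows from Lemma~\ref{lemm:sum}(2).
\end{proof}

In dimension at least six, the spherical folds introduced by Lemma~\ref{lemm:sum} can be avoided.

\begin{theorem}\label{theo:fold}
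Let $M$ be stably almost complex and of dimension $2n\ge6$. There is an integer $e$ such that, for all large $d$ and $g=(d-1)^{n+1}+e$, every class in $H^2(M\cs g\SxS;\R)$ is represented by an origami form whose fold is the connected manifold $Z_d$ with its Hopf fibration.
\end{theorem}

\begin{proof}
Fix $k$, $G$, $r$ and $s$ as in Theorem~\ref{theo:fill}.

\medskip
\noindent
{\bf Claim.} For all large $d$, there is a Liouville cobordism $A$ from $Z_k$ to $Z_d$ such that $F_k\cup A\cong F_d$ and $A\cong A'\cs s\SxS$ for some manifold $A'$.

\medskip
\noindent
\emph{Proof of the claim.} Let $b=x_1^3+x_2^7+x_3^2+\dots+x_{n+1}^2$. Its Milnor fibre is parallelizable and $(n-1)$-connected. Its intersection form is unimodular of rank $12$, and has signature $\pm8$ when $n$ is even (\cite{Bri}). Its middle homology therefore contains a hyperbolic pair, which for odd $n$ can be chosen with vanishing Kervaire form. Since $n\ge3$, the pair is represented by two embedded spheres with trivial normal bundles which meet transversally in one point (\cite{KM}). So this Milnor fibre has $S^n\times S^n$ as a connected summand.

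Choose distinct points $z_1,\dots,z_s\in\C^{n+1}\setminus\{0\}$. Polynomials of a fixed large degree realize arbitrary jets of a given order at $0,z_1,\dots,z_s$, and isolated singularities are finitely determined. So, for all large $d$, there is a polynomial
\[
q=x_1^d+\dots+x_{n+1}^d+(\text{terms of lower degree})
\]
whose lowest order part at $0$ is a non-singular form of degree $k$, and whose germ at each $z_i$ is equivalent to $b$. Take $\epsilon$ small and $R$ large, and then a sufficiently small regular value $t\ne0$ of $q$. Put
\[
A=\{q=t,\ \epsilon\le|x|\le R\},
\]
with the standard Liouville form of $\C^{n+1}$. The polynomials $\epsilon^{-k}q(\epsilon x)$ and $R^{-d}q(Rx)$ are close to non-singular forms of degrees $k$ and $d$. Hence the parts of $\{q=t\}$ in the balls of radii $\epsilon$ and $R$ are the Milnor fibres $F_k$ and $F_d$, with their contact boundaries. Near each $z_i$, the cobordism $A$ contains a Milnor fibre of $b$. The claim follows.

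\medskip
Put $F''=F_k\cup A'$, so that $F_d\cong F''\cs s\SxS$. The manifold $G\cup A$ is a filling of $Z_d$, and relative to its boundary
\[
G\cup A\cong\bigl(G\cs s\SxS\bigr)\cup A'\cong M\cs F''\cs r\SxS .
\]
By Lemma~\ref{lemm:glue}, there is an exact origami form $d\lambda$ with fold $Z_d$ on
\[
(G\cup A)\cup_{Z_d}\overline{F_d}\cong M\cs\partial(F''\times[0,1])\cs(r+s)\SxS .
\]
The manifold $F''\times[0,1]$ is parallelizable and simply connected, and has simply connected boundary. Its reduced homology is free of rank $l=(d-1)^{n+1}-2s$ and lies in degree $n$. By Smale's theorem on minimal handle decompositions, it is a boundary connected sum of $l$ copies of $S^n\times D^{n+1}$. So the origami manifold is $M\cs g\SxS$ with $g=(d-1)^{n+1}+r-s$.

The punctured copy of $M$ is disjoint from the fold, and $H^2(g\SxS)=0$. Hence any class in degree two is represented by a closed form $\theta$ which vanishes near the fold. For a large constant $C$, the form $C\,d\lambda+\theta$ is an origami form with the same fold.
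\end{proof}

\begin{remark}
(1) The fold cannot be omitted in Theorem~\ref{theo:main}. If $n\ge3$ and $H^2(M;\R)=0$, then no manifold $M\cs g\SxS$ is symplectic. If $n=2$, the same holds for every $M$ and every $g\ge2$ by a theorem of Taubes \cite{Ta}.

(2) In general the forms cannot be made toric either. A simply connected toric origami manifold has no odd degree cohomology (\cite{HP}, \cite{MP}). So for odd $n$ it never has $S^n\times S^n$ as a connected summand.
\end{remark}

The summands $S^n\times S^n$ come from the middle homology of the Donaldson hypersurface, which our method does not control. The following remains open.

\medskip
\noindent
{\bf Problem.} Does every closed stably almost complex manifold of dimension $2n\ge6$ admit an origami form?

\section{Non-orientable case}\label{sec:5}

Origami manifolds need not be orientable; $\R P^{2n}$ is an example (\cite{CGP}). One might therefore expect every folded symplectic manifold to be stably origami. This is false.

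\begin{theorem}\label{theo:nonor}
For every $n\ge2$, there is a closed non-orientable $2n$-manifold $M$ which admits a folded symplectic form, and such that $M\cs M'$ admits no origami form for any closed connected $2n$-manifold $M'$.
\end{theorem}

The fold is the transverse zero set of a section of the determinant line bundle. So its class in $H_{2n-1}(M;\Z/2)$ is Poincar\'e dual to $w_1(M)$. The obstruction is that this class may not be representable by circle bundles.

\begin{proposition}\label{prop:obs}
Let $M$ be a closed non-orientable hyperbolic manifold of dimension $2n\ge4$. Then no connected sum $M\cs M'$ admits an origami form.
\end{proposition}

\begin{proof}
Suppose that $Z$ is the fold of an origami form on $M\cs M'$, and let $\kappa\colon M\cs M'\to M$ be the collapsing map. Then $\kappa_*[Z]$ is Poincar\'e dual to $w_1(M)$, so it is non-zero.

Let $Z_0$ be a component of $Z$. It is a principal circle bundle over a manifold $B$ of dimension $2n-2$, and the class $\gamma$ of its fibre is central in $\pi_1(Z_0)$. If $\kappa_*\gamma$ is trivial, then $\pi_1(Z_0)\to\pi_1(M)$ factors through $\pi_1(B)$. Otherwise the image of $\pi_1(Z_0)$ lies in the centralizer of $\kappa_*\gamma$, which is infinite cyclic. Since $M$ is aspherical, $\kappa|_{Z_0}$ factors up to homotopy through $B$ in the first case and through $S^1$ in the second. In both cases $\kappa_*[Z_0]=0$ in $H_{2n-1}(M;\Z/2)$, a contradiction.
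\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:nonor}]
There is a closed orientable hyperbolic $2n$-manifold containing two disjoint two-sided totally geodesic hypersurfaces whose union does not separate it (\cite{Mil}, \cite{Lu}). It has a stably parallelizable finite cover (\cite{Su}). Cut the manifold along one of the two hypersurfaces, and let $N$ be a component of the induced cover of the result. Then $N$ is a compact connected hyperbolic manifold with nonempty totally geodesic boundary. It is parallelizable, and $b_1(N)>0$ because of the second hypersurface. By the Smale--Hirsch theorem $N$ immerses in $\R^{2n}$, so it carries a symplectic form $\omega$.

Let $\widetilde N\to N$ be a connected double cover. Let $M$ be obtained from $\widetilde N$ by identifying each boundary point with its image under the deck transformation. Then $M$ is a closed hyperbolic manifold which contains $\partial N$ as a hypersurface. The natural map $M\to N$ is a local diffeomorphism off this hypersurface. Along the hypersurface it is given in collar coordinates by $(y,t)\mapsto(y,|t|)$, and we modify it there to $(y,t)\mapsto(y,t^2)$. The pull-back of $\omega$ by the modified map is a folded symplectic form with fold $\partial N$.

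The complement of the fold is $\Int\widetilde N$, which is connected. So the fold is non-zero in $H_{2n-1}(M;\Z/2)$, that is, $w_1(M)\ne0$. Proposition~\ref{prop:obs} now applies to $M$.
\end{proof}

\end{document}
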